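\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Tss}{\mathbf{T}^{\mathrm{ss}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
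\newtheorem*{conjAb}{Conjecture Ab}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The abelian part of a compatible system: a short proof]
{A short proof of Hui's theorem on the abelian part of a compatible system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{V_\ell\}_\ell$ be a semisimple rational strictly compatible system of a number field,
arising from geometry. Hui proved that the maximal abelian subrepresentations $V_\ell^{\ab}$
are again rational and strictly compatible if the algebraic monodromy groups are connected and
their derived groups are conjugate and satisfy an invariance condition on roots.
We derive this from a single application of the Chebotarev density theorem to $V_\ell$ together with
the determinants of its irreducible summands, followed by Weyl's character formula.
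An appendix shows that the condition on roots can be dropped when the derived groups are almost simple.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture}
Throughout, $K$ is a number field, $\Gamma=\Gal(\overline K/K)$, and $S_\ell$ is the set of places
of $K$ above the prime $\ell$. Each $\Qbar_\ell$ is regarded as a subfield of $\C$ by a fixed embedding.
An $\ell$-adic representation of $\Gamma$ \emph{arises from geometry} if, over $\Qbar_\ell$, it is a
subquotient of a finite sum of Tate twists of cohomology groups of smooth projective $K$-varieties.

\begin{definition}
A family $\{V_\ell\}_\ell$ of continuous $N$-dimensional $\Q_\ell$-representations of $\Gamma$ is a
\emph{rational strictly compatible system} \cite[Ch.~I]{Se98} if there are a finite set $S$ of finite
places and polynomials $P_v\in\Q[t]$, $v\notin S$, with the following property: for $v\notin S\cup S_\ell$,
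the representation $V_\ell$ is unramified at $v$ and $\Frob_v$ has characteristic polynomial $P_v$ on it.
The least such $S$ is the \emph{exceptional set}.
\end{definition}

For semisimple $V_\ell$, the \emph{abelian part} $V_\ell^{\ab}$ is the largest subrepresentation
on which $\Gamma$ acts through an abelian group. Hui \cite{Hu20} proposed the following.

\begin{conjAb}
If $\{V_\ell\}_\ell$ is semisimple, rational strictly compatible with exceptional set $S$, and arises
from geometry, then $\{V_\ell^{\ab}\}_\ell$ is rational strictly compatible and its exceptional set lies in $S$.
\end{conjAb}

Granting semisimplicity, this would make the Tate conjecture independent of $\ell$ \cite[\S1.3]{Hu20}.
B\"ockle and Hui have proved analogues for the weak abelian part of a connected system
\cite[Thm.~2.20]{BH25} and for the maximal abelian quotient of the monodromy group \cite[Thm.~1.1]{BH26}.

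\subsection{Theorems}
Let $\{V_\ell\}_\ell$ be as in Conjecture Ab. Write $\bG_\ell$ for the Zariski closure of the image of $\Gamma$ in
$\GL(V_\ell\otimes_{\Q_\ell}\C)\cong\GL_N(\C)$; this reductive group consists of the complex points of the
algebraic monodromy group. Let $\bG_\ell^{\der}$ be the derived group of its identity component,
$\Tss_\ell$ a maximal torus of $\bG_\ell^{\der}$, and $R_\ell$ the corresponding set of roots.
Our purpose is to give a short proof of the main theorem of \cite{Hu20}.

\begin{thm}[{Hui \cite[Thm.~1.5]{Hu20}}]\label{main}
Conjecture Ab holds for $\{V_\ell\}_\ell$ provided that
\begin{enumerate}[(i)]
\item every $\bG_\ell$ is connected;
\item the groups $\bG_\ell^{\der}$ are all conjugate in $\GL_N(\C)$;
\item the normalizer of $\Tss_\ell$ in $\GL_N(\C)$ preserves $R_\ell$.
\end{enumerate}
\end{thm}

Combined with two facts about root systems, the same proof covers the explicit cases of
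\cite[Thm.~1.6]{Hu20} and a few more.

\begin{thm}\label{explicit}
Conjecture Ab holds for $\{V_\ell\}_\ell$ if every $\bG_\ell$ is connected and either
\begin{enumerate}[(a)]
\item for some $\ell$, each almost simple factor of $\bG_\ell^{\der}$ has type $A_n$ with $n\geq4$ and $n\neq7,8$,
and $A_4$ occurs at most once; or
\item the groups $\bG_\ell^{\der}$ are almost simple and all conjugate in $\GL_N(\C)$.
\end{enumerate}
\end{thm}

Condition (a) is Hui's Hypothesis A with $A_5$ now allowed. In (b), the types $A_7,A_8,B_4,D_8$
were excluded in \cite{Hu20}; see also Remark \ref{C4} on type $C_4$.

\subsection{Idea and structure of the paper}
The proof in \cite{Hu20} first establishes the $\ell$-independence of the formal bi-character,
using Frobenius tori, Deligne's theorem on Frobenius eigenvalues, and Serre groups. It upgrades this
to the $\ell$-independence of $\bG_\ell$ by a conjugacy criterion from \cite{Hu18}. Both steps are
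then applied again to a twisted system for each character occurring in the abelian part.

We use none of these results and form no twists. We adjoin to $V_\ell$ the determinants of its
irreducible summands. These characters cut out the derived group up to finite index, and
the constituents of $V_\ell^{\ab}$ are among them. As they factor through $\bG_\ell$, the
enlarged monodromy group is just a graph over $\bG_\ell$. Comparing characteristic polynomials at $\ell$ and $\ell'$
then matches the maximal tori, their semisimple parts, and the relevant Galois characters
in one step (Proposition \ref{torus}). Weyl's formula reads off the abelian part from the common torus.

Several ideas are borrowed. The comparison of monodromy groups through their varieties of
characteristic polynomials is due to Serre \cite{Se81}; see also \cite[\S4]{LP92}. Adjoining an
abelian system to locate $\Tss_\ell$ is Hui's idea, and parts (i) and (iii) of Proposition \ref{torus}
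reprove \cite[Thm.~3.19]{Hu13} in our setting. Part (ii) is close to the results of \cite{BH25,BH26}
mentioned above. The trace form is used in this context in \cite{LP90,Hu13,Hu18}, and Weyl's formula in \cite{LP90}.
The way hypotheses (ii) and (iii) enter and the closing rationality argument follow \cite{Hu20}.

Section 2 contains the whole proof of Theorem \ref{main}. The appendix is needed only for Theorem \ref{explicit}.

\section{The abelian part of a compatible system}

\subsection{Locally algebraic characters}
Apart from class field theory and the Chebotarev density theorem, our arithmetic input consists of two
classical results. We identify continuous characters $\Gamma\to\Qbar_\ell^\times$ with continuous characters
$\A_K^\times/K^\times\to\Qbar_\ell^\times$.

\begin{thm}\label{HT}\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Faltings \cite{Fa88})} An $\ell$-adic representation arising from geometry is Hodge--Tate at the places above $\ell$.
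Hence so is the determinant of each of its $\Qbar_\ell$-subrepresentations.
\item \textup{(Tate; see \cite[Ch.~III, \S1 and Appendix]{Se98})} A continuous character $\psi:\Gamma\to\Qbar_\ell^\times$
that is Hodge--Tate at the places above $\ell$ is \emph{locally algebraic}: there are integers $n_\tau$, indexed by
the embeddings $\tau:K\to\Qbar$, such that $\psi(x)=\prod_\tau\tau(x)^{n_\tau}$ for all $x$ near $1$ in $(K\otimes\Q_\ell)^\times$.
\end{enumerate}
\end{thm}

We recall Weil's construction \cite{We56} of the companions of such a character.

\begin{prop}\label{companion}
Let $\psi:\Gamma\to\Qbar_\ell^\times$ be locally algebraic and unramified outside a finite set
$\Sigma\supset S_\ell\cup S_{\ell'}$. There is a continuous character $\psi':\Gamma\to\Qbar_{\ell'}^\times$,
unramified outside $\Sigma$, such that $\psi'(\Frob_v)=\psi(\Frob_v)$ in $\C$ for all $v\notin\Sigma$.
\end{prop}

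\begin{proof}
For a prime $p$, let $a_p:\A_K^\times\to(K\otimes\Q_p)^\times\to\Qbar_p^\times$ be the projection followed by
$\prod_\tau\tau^{n_\tau}$. Its restriction to $K^\times$ is $\Qbar$-valued and independent of $p$.
An $\ell$-adic character has finite image on the units at a finite place not above $\ell$, so $\psi_0:=\psi a_\ell^{-1}$
has open kernel. Thus $K^\times\ker\psi_0$ has finite index in $\A_K^\times$, and $\psi_0$ is $\Qbar$-valued.
The $\ell'$-adic character $\psi':=\psi_0a_{\ell'}$ is continuous, is trivial on $K^\times$, and equals $\psi$ on
$K_v^\times$ for $v\notin\Sigma$.
\end{proof}

\subsection{A common maximal torus}
From now on every $\bG_\ell$ is assumed connected. Fix two primes $\ell,\ell'$ and put
$\Sigma=S\cup S_\ell\cup S_{\ell'}$. Write $\bG=\bG_\ell$ and $\bG'=\bG_{\ell'}$, and let
$\rho:\Gamma\to\bG$ and $\rho':\Gamma\to\bG'$ be the two representations. Decompose
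$$V_\ell\otimes\Qbar_\ell=U_1\oplus\cdots\oplus U_m$$
into irreducibles, and define
$$\delta=(\delta_1,\dots,\delta_m):\bG\to(\C^\times)^m,\qquad \delta_i(g)=\det(g\,|\,U_i\otimes\C).$$
By Schur's lemma the center of $\bG$ acts on each $U_i\otimes\C$ by scalars, so it meets $\ker\delta$ in a finite group. Therefore
\begin{equation}\label{ker}
(\ker\delta)^\circ=\bG^{\der}.
\end{equation}
Recall that if $\bT$ is a maximal torus of $\bG$, then $\bG=\bT\bG^{\der}$ and $\bT\cap\bG^{\der}$ is a maximal torus of $\bG^{\der}$.

\begin{prop}\label{torus}
For suitable bases of $V_\ell\otimes\C$ and $V_{\ell'}\otimes\C$, the following hold in $\GL_N(\C)$.
\begin{enumerate}[(i)]
\item $\bG$ and $\bG'$ have a common maximal torus $\bT$.
\item $\delta|_{\bT}$ extends to a homomorphism $\delta':\bG'\to(\C^\times)^m$ of algebraic groups, and
$\delta'(\rho'(\Frob_v))=\delta(\rho(\Frob_v))$ for all $v\notin\Sigma$.
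\item $\bT\cap\bG^{\der}=\bT\cap\bG'^{\der}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{HT}, Proposition \ref{companion} applies to each coordinate of $\psi:=\delta\circ\rho$.
Let $\psi':\Gamma\to(\C^\times)^m$ be the tuple of companions. Let
$\bH,\bH'\subset\GL_N(\C)\times(\C^\times)^m$ be the Zariski closures of the images of $(\rho,\psi)$ and $(\rho',\psi')$.
Then $\bH$ is the graph of $\delta$, and $\bH'$ projects onto $\bG'$.
Choose maximal tori $\bT\subset\bG$ and $\bT'\subset\bG'$, and bases in which they are diagonal.
Their preimages $\bD\subset\bH$ and $\bD'\subset\bH'$ are closed subgroups of the diagonal torus
$\Delta=(\C^\times)^N\times(\C^\times)^m$. The group $\bD$ is the graph of $\delta|_{\bT}$, hence irreducible.

Consider the map
$$c:\GL_N(\C)\times(\C^\times)^m\to(\C^{N-1}\times\C^\times)\times(\C^\times)^m,\qquad (g,z)\mapsto(\det(t-g),z).$$
Its restriction to $\Delta$ is a finite morphism, whose fibers are the orbits of the symmetric group $\mathfrak S_N$
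permuting the first $N$ coordinates. If $(g,z)\in\bH'$, then its semisimple part $(g_s,z)$ lies in $\bH'$, and $g_s$ is
conjugate into $\bT'$ in the connected group $\bG'$. Lifting the conjugating element to $\bH'$, we see that
$c(\bH')=c(\bD')$; in particular this set is closed. Likewise $c(\bH)=c(\bD)$ is closed.
By Chebotarev, each of the two sets is then the Zariski closure of
$\{(P_v,\psi(\Frob_v)):v\notin\Sigma\}$. So $c(\bD)=c(\bD')$, that is,
$$\bigcup_{\sigma\in\mathfrak S_N}\sigma\bD=\bigcup_{\sigma\in\mathfrak S_N}\sigma\bD'.$$
It follows that $\dim\bD'=\dim\bD$ and that each component of $\bD'$ lies in some $\sigma\bD$.
All components of the group $\bD'$ have the same dimension, so each of them equals some $\sigma\bD$ and
therefore contains the identity. Hence $\bD'=\sigma\bD$ for some $\sigma$, and after reordering a basis, $\bD'=\bD$.

Projecting to $\GL_N(\C)$ gives $\bT'=\bT$, which is (i). The kernel of $\bH'\to\bG'$ lies in $\bD'$, the graph of $\delta|_{\bT}$,
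so it is trivial. Thus $\bH'$ is the graph of a homomorphism $\delta'$ that extends $\delta|_{\bT}$ and satisfies
$\delta'\circ\rho'=\psi'$. This is (ii).
Finally, the torus $\bT\cap\bG'^{\der}$ is killed by $\delta'$, hence by $\delta$, so it lies in $\bT\cap\bG^{\der}$ by \eqref{ker}.
In particular $\rank\bG'^{\der}\leq\rank\bG^{\der}$. Exchanging $\ell$ and $\ell'$ shows that the ranks are equal, and (iii) follows.
\end{proof}

\subsection{Weyl's formula}
Keep these bases. Let $\Tss$ be the torus in Proposition \ref{torus}(iii), and let $R$ and $R'$ be the sets of roots of
$\bG^{\der}$ and $\bG'^{\der}$ with respect to $\Tss$. By Zariski density,
$$V_\ell^{\ab}\otimes\C=(\C^N)^{\bG^{\der}},\qquad V_{\ell'}^{\ab}\otimes\C=(\C^N)^{\bG'^{\der}}.$$

\begin{prop}\label{weyl}
If $R=R'$, then $\Frob_v$ has the same characteristic polynomial on $V_\ell^{\ab}$ and on $V_{\ell'}^{\ab}$ for every $v\notin\Sigma$.
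\end{prop}

\begin{proof}
On Lie algebras we have $\mathfrak t=\mathfrak t^{\mathrm{ss}}\oplus\mathfrak z$, where $\mathfrak z$ is the center of $\mathfrak g$.
The form $\tr(xy)$ is nondegenerate on $\mathfrak t^{\mathrm{ss}}$, being positive definite on cocharacters.
For $z\in\mathfrak z$ and $x,y\in\mathfrak g$ we have $\tr(z[x,y])=\tr([z,x]y)=0$. Hence $\mathfrak z$ is the orthogonal complement of
$\mathfrak t^{\mathrm{ss}}$ in $\mathfrak t$, and for the same reason so is the center of $\mathfrak g'$.
Roots vanish on the center, so $R=R'$ implies that $\bG$ and $\bG'$ have the same roots as characters of $\bT$.

The characters of $\bG$, and likewise those of $\bG'$, correspond by restriction to the characters $\chi$ of $\bT/\Tss$.
Let $\Char=\sum_{j=1}^Ne^{\mu_j}$, where the $\mu_j$ are the weights of $\bT$ on $\C^N$.
By Weyl's character formula, the multiplicity of the one-dimensional module $\chi$ in $\C^N$ is
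\begin{equation}\label{mult}
\text{the coefficient of $e^\chi$ in }\quad\Char\cdot\prod_{\alpha>0}(1-e^{-\alpha}),
\end{equation}
for any choice of positive roots. This number is the same for $\bG$ and $\bG'$.
If $U_1,\dots,U_k$ are the one-dimensional summands, the $\bG$-module $V_\ell^{\ab}\otimes\C$ is $\delta_1\oplus\cdots\oplus\delta_k$.
So the $\bG'$-module $V_{\ell'}^{\ab}\otimes\C$ is $\delta_1'\oplus\cdots\oplus\delta_k'$, and Proposition \ref{torus}(ii) finishes the proof.
\end{proof}

\subsection{Proofs of the theorems in \S1}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\ell,\ell'$ be any two primes. By (ii), $\bG'^{\der}=g\bG^{\der}g^{-1}$ for some $g\in\GL_N(\C)$.
The maximal tori of $\bG'^{\der}$ are conjugate, so we may take $g$ to normalize $\Tss$. Then $R'=gR=R$ by (iii).
By Proposition \ref{weyl}, for each $v\notin S$ there is one polynomial $Q_v\in\C[t]$ which is the characteristic polynomial
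of $\Frob_v$ on $V_\ell^{\ab}$ for every $\ell$ with $v\notin S_\ell$.

It remains to see that each coefficient $a$ of $Q_v$ is rational. Since $Q_v$ divides $P_v$, the number $a$ is algebraic.
It lies in $\Q_\ell$ for all but at most one $\ell$. By Chebotarev, every element of the Galois group of its minimal polynomial
therefore fixes a root. In a transitive permutation group the average number of fixed points is $1$,
so the identity fixes only one root. Hence $a\in\Q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{explicit}}]
As above, it suffices to obtain the conclusion of Proposition \ref{weyl} for all pairs $\ell,\ell'$.

(a) If the condition holds at $\ell$, then $R'=R$ for every $\ell'$ by Proposition \ref{typeA}.
The condition therefore holds at every prime, and $R'=R$ for all pairs.

(b) As before, $R'=gR$ with $g$ normalizing $\Tss$. By Proposition \ref{simple}, $R'=wR$ for a product $w$ of elements of
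the Weyl groups of $\bG$ and $\bG'$. Both Weyl groups act on $\bT$, and they fix $\mathfrak z$, $\Char$, and every character of $\bT/\Tss$.
So $w$ carries a system of positive roots of $\bG$ to one of $\bG'$, and applying $w$ shows that \eqref{mult} is
the same for the two groups. This is all that the proof of Proposition \ref{weyl} requires.
\end{proof}

\begin{remark}
Geometric origin was used only to know that $\det U_i$ is locally algebraic. By \cite[Thm.~1.1]{BH25}, which rests on
transcendence theory, every one-dimensional summand of a semisimple rational $\ell$-adic representation is locally algebraic.
Applying this to the exterior powers of $V_\ell\otimes\Qbar_\ell$ removes the geometric hypothesis from both theorems.
\end{remark}

\appendix
\section{Geometry of roots}

\subsection{Short weights}
Let two connected semisimple subgroups of $\GL_N(\C)$ share a maximal torus $\Tss$ with character group $\X$.
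Let $R,R'\subset\X$ be their roots and $W,W'$ their Weyl groups. As in \cite[\S1]{LP90} and \cite[\S A.1]{Hu20},
the trace form induces an inner product $(\,,\,)$ on $\X\otimes\R$ that is invariant under the normalizer of $\Tss$.
Thus the coroot of any $\beta\in R\cup R'$ is $\beta^\vee=2(\beta,\cdot\,)/(\beta,\beta)$, and it is integral on $\X$.
We call $(x,x)$ the \emph{norm} of $x$.

Consider an irreducible root system, scaled so that its short roots have norm $2$; in the simply laced case all roots count as short.
If a nonzero weight $u$ of norm at most $2$ is not a root, then $|\alpha^\vee(u)|<2$ for all roots $\alpha$ by Cauchy--Schwarz.
So $u$ is minuscule. The minuscule weights have the following norms \cite[Ch.~VI, Planches; Ch.~VIII, \S7.3]{Bo},
and $E_8,F_4,G_2$ have none.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$A_{r-1}$ & $B_n$ & $C_n$ & $D_n$ & $E_6$ & $E_7$\\ \hline
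$k(r-k)/r,\ \ 1\leq k\leq r/2$ & $n/2$ & $1$ & $1,\ n/4$ & $4/3$ & $3/2$\\ \hline
\end{tabular}
\end{center}
The equation $k(r-k)=2r$ reads $(k-2)(r-k-2)=4$. Hence
\begin{equation}\label{norm2}
\text{a weight of norm $2$ is a root, except in types $A_7,A_8,B_4,D_8$.}
\end{equation}

\subsection{Comparison of the two root systems}

\begin{prop}\label{typeA}
If $R$ has the type described in Theorem \ref{explicit}(a), then $R'=R$.
\end{prop}

\begin{proof}
Let $R_i$, of type $A_{r_i-1}$, be the components of $R$. Their spans are mutually orthogonal.
Let $(\,,\,)_i$ be the inner product on the span of $R_i$, rescaled so that roots have norm $2$,
and let $\Lambda_i$ be the weight lattice, which is the dual of $\Z R_i$ for $(\,,\,)_i$.

Take $\beta\in R'$. Its projections lie in the $\Lambda_i$, so $\beta=\sum_{i\in I}a_iu_i$ for some set $I$ of indices,
with $u_i\in\Lambda_i$ primitive and $a_i$ a positive integer. On the span of $R_i$ we have $\beta^\vee=b_i(u_i,\cdot\,)_i$ with $b_i>0$.
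As $\beta^\vee$ is integral on $R_i$, we get $b_iu_i\in\Lambda_i$, so $b_i\in\Z$. Now
$$2=\beta^\vee(\beta)=\sum_{i\in I}a_ib_i\,(u_i,u_i)_i.$$
Each $u_i$ thus has norm at most $2$. By the table, this norm is either $1-1/r_i\in[4/5,1)$ or at least $2-4/r_i\geq6/5$,
and the values $4/5$ and $6/5$ occur only for $r_i=5$. Consequently $\sum a_ib_i\leq2$.
Since no norm equals $1$, equality would require two distinct indices with norms $4/5$ and $6/5$, hence two factors $A_4$.
So $\beta$ is a single $u_i$ of norm $2$, and $\beta\in R$ by \eqref{norm2}.

Thus $R'\subset R$, and $R'\cap R_i$ has the same span as $R_i=\{e_j-e_k:j\neq k\}$ because the ranks of $R$ and $R'$ agree.
The graph on $\{1,\dots,r_i\}$ joining $j$ and $k$ when $e_j-e_k\in R'$ is therefore connected.
Its transpositions generate $\mathfrak S_{r_i}$, which then preserves $R'$ and is transitive on $R_i$. Hence $R_i\subset R'$.
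\end{proof}

The next proof uses the root system generated by $R$ and $R'$; compare Yu's construction, recalled in \cite[\S2.1]{HY26}.

\begin{prop}\label{simple}
If $R$ is irreducible and $R'=gR$ for some $g\in\GL_N(\C)$ normalizing $\Tss$, then $R'=wR$ for some $w\in\langle W,W'\rangle$.
\end{prop}

\begin{proof}
Assume $R'\neq R$. We show that $g$, viewed as an isometry of $\X$, lies in $\langle W,W'\rangle$.
Let $R_s$ be the set of short roots of $R$, scaled to have norm $2$. The set $\Phi$ of all vectors of norm $2$ in $\X$ is stable under $g$, $W$ and $W'$.

If $\Phi=R_s$, then $\Aut(R_s)\neq\Aut(R)$. For $R$ of type $B_n,C_n,F_4,G_2$, the system $R_s$ has type $A_1^n,D_n,D_4,A_2$,
and the two automorphism groups differ only for $C_4$.
If $\Phi\neq R_s$, then $R$ has one of the types in \eqref{norm2}, and $\Phi$ is obtained from $R_s$ by adding orbits of minuscule weights.
In type $D_8$ only one of the two half-spin orbits is added. Otherwise $\X$ would be the weight lattice,
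and $g$ would preserve its dual $\Z R$, hence $R$. So $(R,\Phi)$ is one of
$$(A_7,E_7),\quad(A_8,E_8),\quad(D_8,E_8),\quad(B_4,D_4),\quad(C_4,D_4).$$
It suffices to prove that $\langle W,W'\rangle=\Aut(\Phi)$ in these cases.

In the first three, $\Psi:=\langle W,W'\rangle(R\cup R')$ is a root system with Weyl group $\langle W,W'\rangle$, and $R\subsetneq\Psi\subset\Phi$.
A simply laced root system consists of all the vectors of norm $2$ in the lattice it spans, and $[\Z\Phi:\Z R]$ is prime
(namely $2,3,2$). Hence $\Psi=\Phi$. In types $E_7$ and $E_8$ the Weyl group is the full automorphism group.

In the last two, $W$ has index $1152/384=3$ in $\Aut(\Phi)$, so we need only $W'\neq W$. If $W'=W$, each root of $R'$ is a rational
multiple of a root of $R$. All these roots have norm $2$ or $4$, so the multiple is $\pm1$ and $R'=R$, contrary to assumption.
\end{proof}

\begin{remark}\label{C4}
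The two proofs show that condition (iii) of Theorem \ref{main} is automatic for the types in Theorem \ref{explicit}(a), and for
almost simple groups of type other than $A_7,A_8,B_4,C_4,D_8$. Type $C_4$ has to be added to the exceptions listed in
\cite[Thms.~1.6 and A.2]{Hu20}. Indeed, the $27$-dimensional summand of $\bigwedge^2\C^8$ under $\mathrm{Sp}_8(\C)$ has weights
$\pm e_i\pm e_j$ ($i<j$) and $0$ (three times). The reflection in $(1,1,1,1)$ permutes them, so it comes from the normalizer of the torus
in $\GL_{27}(\C)$. It sends the root $2e_1$ to $(1,-1,-1,-1)$, which is not a root.
By Theorem \ref{explicit}(b), the compatibility of the abelian part is nevertheless valid in this case.
\end{remark}

\end{document}
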